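# How to discretize the differential forms on every simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandiera and Schätz constructed a $C_\infty$ quasi-isomorphism from differential forms to cochains on the interval, characterized it uniquely, and identified it with the Magnus expansion. They left the higher-dimensional case open. We give such a morphism, with a uniqueness theorem, in all dimensions. We also give finite formulas for a cosimplicial Lie model of all simplices and for the morphism into it. The resulting higher Magnus expansion converges under a bound on the one-form part alone, and the bound is independent of the dimension. The direct extension of the Bandiera–Schätz definition is not a $C_\infty$ morphism on the triangle.

## 1. Previous results

Let $\Bbbk$ be a field of characteristic zero, $\Omega_n$ the polynomial forms on $\Delta^n$, and $C_n$ the normalized cochains. Homotopy transfer along Dupont's contraction gives a $C_\infty$ structure on $C_n$ and a $C_\infty$ morphism $\mu:C_n\to\Omega_n$ [CG]. Let $\lambda$ be Gugenheim's $A_\infty$ morphism from forms to cochains with the cup product [Gu, AS].

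Bandiera and Schätz [BS] study $(\lambda\mu)^{-1}\lambda$. For $n=1$ they prove that it is a $C_\infty$ morphism, that a vanishing condition characterizes it among $A_\infty$ morphisms, and that it is the Magnus expansion. They call the higher-dimensional case a hard open problem. The best results I know for $n\ge2$ are these.

* **Morphisms.** Perturbation theory produces natural morphisms in all dimensions [Be]. Getzler [G2] uses it to define higher holonomy for pro-nilpotent curved $L_\infty$ algebras. The result is an infinite series in Dupont's homotopy, and he notes that the formulas are very difficult to work with. More explicit higher holonomy exists for semiabelian coefficients [K], with a Magnus expansion for surfaces and crossed modules [CDET].
* **Structures.** $C_\infty$ structures on $C_n$, equivalently Lie models of $\Delta^n$, are given by infinite sums over trees [CG] or by inductive choices of primitives [BFMT]. Finite formulas in terms of series of Baker–Campbell–Hausdorff (BCH) type are known for $n=1$ [LS], for $n=2,3$ [BFMT] (see also [GL]), and for $n=4$ [F].
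* **Convergence.** For non-nilpotent coefficients, Ševera and Širaň [SS] construct gauge-fixed simplices and a local retraction onto them. I know of no earlier bound that is uniform in $n$.

## 2. Conventions and new results

Gradings are cohomological, and the Koszul sign rule is in force. *Natural* means compatible with all monotone maps $[n']\to[n]$. The simplex has vertices $e_i$ and barycentric coordinates $t_i$. We write $\tau m$ for $\tau\cup\{m\}$.

### 2.1 Lie models

A *natural $C_\infty$ structure* is a natural family of $C_\infty$ structures on the complexes $C_n$ that gives the usual product on $C_0=\Bbbk$. The structure of [CG] used in [BS] is an example.

Dually, let $\mathfrak L_n$ be the complete free graded Lie algebra on generators $x_\sigma$ of degree $1-\dim\sigma$, for $\emptyset\ne\sigma\subset[n]$. A natural structure is a family of differentials $\delta x_\sigma=F_\sigma(x)$ on the $\mathfrak L_n$. Here $F_\sigma$ is a Lie series in the faces of $\sigma$ that depends, up to renaming, only on $\dim\sigma$, and

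$$F_0=-\tfrac12[x_0,x_0],\qquad F_{0\dots k}=\sum_{i=0}^k(-1)^{k+1+i}x_{0\dots\hat\imath\dots k}+\text{brackets}\quad(k\ge1),\tag{1}$$

$$F_{0\dots k}(x)=0\quad\text{for every degenerate labelling }x\text{ of }[k].\tag{2}$$

A *labelling* in a graded Lie algebra $\mathfrak g$ is a family $x_\sigma\in\mathfrak g^{1-\dim\sigma}$. It is *degenerate* at $(j,j+1)$ if $x_\sigma=0$ whenever $\sigma$ contains both vertices, and the other labels are unchanged when $j$ is replaced by $j+1$. If $\mathfrak g$ has a differential $\delta$, the labelling is *flat* when $\delta x_\sigma=F_\sigma(x)$ for all $\sigma$.

We write $D=d+\delta$ on $\mathfrak g$-valued forms, $\delta_a=\delta+[a,-]$, and $D_a=d+\delta_a$.

We use the standard description of morphisms. Maps $\varphi_r:\Omega_n^{\otimes r}\to C_n$ of degree $1-r$ that vanish on signed shuffles are equivalent to a map $\omega\mapsto(\varphi_\sigma(\omega))$ from $(\Omega_n\otimes\mathfrak g)^1$ to labellings, functorial in the nilpotent graded Lie algebra $\mathfrak g$. Up to sign, $\varphi_r(\alpha_1,\dots,\alpha_r)$ is the coefficient of $y_1\cdots y_r$ in $\varphi(\sum\alpha_i\otimes y_i)$, for free generators $y_i$.

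The family is a $C_\infty$ morphism exactly when it sends Maurer–Cartan elements to flat labellings for every nilpotent dg Lie algebra. This is Yoneda's lemma, since the Harrison complex is a union of finite-dimensional conilpotent dg Lie coalgebras.

### 2.2 Existence and uniqueness

For $n\ge1$ let $V$ be the vector field $t_n(e_n-e_{n-1})$ on $\Delta^n$. Its contraction $\iota_V$ acts on $\Omega_n^{\otimes r}$ by the Leibniz rule. Call a natural $A_\infty$ morphism *radial* if

$$\big\langle\varphi_r\big(\iota_V(\alpha_1\otimes\dots\otimes\alpha_r)\big),[\Delta^n]\big\rangle=0\qquad\text{for all }n,r\ge1\text{ and }\alpha_i\in\Omega_n.$$

For $n=1$ this holds by degree.

**Theorem 1.** *For every natural $C_\infty$ structure there is exactly one natural radial $A_\infty$ morphism $\varphi:\Omega_\bullet\to C_\bullet$ that is the identity on $\Delta^0$. It is a $C_\infty$ morphism, its linear part is integration, and it is given by the recursion (10). For the structure of [CG], its restriction to $\Delta^1$ is the morphism of [BS].*

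Taking limits over simplices gives a natural $C_\infty$ quasi-isomorphism $\Omega^*(K)\to C^*(K)$ for every simplicial set $K$. The composite $\varphi\mu$ has linear part the identity, so it is a natural isomorphism from the structure of [CG] to the given one. The construction also applies to smooth real forms.

### 2.3 Finite formulas

Put $g_{ij}=e^{x_{ij}}$. Logarithms of products of exponentials are BCH series. Define

$$\Phi_{012}(x)=\log\big(g_{02}\,g_{12}^{-1}g_{01}^{-1}\big).\tag{3}$$

For $n\ge3$ put $S=[n-2]$, $p=n-1$ and $q=n$. Adjoin to $S$ a last vertex $\bullet$. Define a labelling $y$ of the proper faces of $S\bullet$ in $\Bbbk[s,ds]\otimes\mathfrak g$ by $y_\tau=x_\tau$ for $\tau\subset S$, by $y_\bullet=x_p$, and by

$$e^{y_{i\bullet}}=\exp\big(s\,\Phi_{ipq}(x)+ds\,x_{ipq}\big)\,g_{ip},\tag{4}$$

$$y_{\tau\bullet}=x_{\tau p}+s\,\Phi_{\tau pq}(x)+ds\,x_{\tau pq}+\int_0^s\Phi_{\tau\bullet}(y)\qquad(\tau\subsetneq S,\ |\tau|\ge2).\tag{5}$$

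Here $\int_0^s(a+ds\,b)=\int_0^sb(u)\,du$. Finally set

$$\Phi_{0\dots n}(x)=x_{Sq}-x_{Sp}-\int_0^1\Phi_{S\bullet}(y).\tag{6}$$

Each $\Phi_{0\dots n}$ is thus built from finitely many BCH products and one-variable integrals, with no choices and no equations to solve. For example,

$$\Phi_{0123}=x_{013}-x_{012}-\int_0^1\log\Big(e^{s\Phi_{023}+ds\,x_{023}}\,g_{02}\,g_{12}^{-1}\,e^{-s\Phi_{123}-ds\,x_{123}}\,g_{01}^{-1}\Big).$$

**Theorem 2.** *(a) Together with $F_0$, the series*

$$F_{01}=\frac{\operatorname{ad}x_{01}}{1-e^{-\operatorname{ad}x_{01}}}\,x_1-\frac{\operatorname{ad}x_{01}}{e^{\operatorname{ad}x_{01}}-1}\,x_0,\qquad F_{0\dots n}=\Phi_{0\dots n}-[x_0,x_{0\dots n}]\quad(n\ge2)$$

*define a natural $C_\infty$ structure.*

*(b) Its radial morphism is given by the finite formulas (12)–(14) in the Magnus expansions along rays from the vertices. As on the interval, its higher Taylor coefficients vanish whenever one argument is a zero-form.*

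Here $F_{01}$ is the Lawrence–Sullivan differential, so on $\Delta^1$ this is the structure used in [BS].

### 2.4 Convergence

Let $\mathfrak g$ be a real graded Lie algebra whose homogeneous components are Banach spaces, with $\|[a,b]\|\le\|a\|\|b\|$. A Lie series *converges absolutely* if the norms of its parts of bracket length $r=1,2,\dots$ have a finite sum.

Let $\omega$ be an element of total degree one in the algebraic tensor product of the smooth forms on $\Delta^n$ with $\mathfrak g$. Let $A$ be its one-form part. Put $\ell(\omega)=\sup_\gamma\int_\gamma\|A\|$, where $\gamma$ ranges over straight segments.

**Theorem 3.** *For the structure of Theorem 2, the following hold in every dimension.*

*(a) $F_\sigma(x)$ converges absolutely if $\|x_{ij}\|\le1/40$ for all edges.*

*(b) $\varphi_\sigma(\omega)$ converges absolutely if $\ell(\omega)\le1/40$.*

*(c) If $\mathfrak g$ has a continuous differential, $\omega$ is Maurer–Cartan and $\ell(\omega)\le1/50$, then the sum $\varphi(\omega)$ is flat.*

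*No condition is imposed on the other labels of $x$ or the other components of $\omega$.*

The definition in [BS] makes sense for all $n$, but it cannot replace our construction.

**Proposition 4.** *On $\Delta^2$, over $\mathbb R$, the morphism $(\lambda\mu)^{-1}\lambda$ is not a $C_\infty$ morphism.*

The constants in Theorem 3 are not optimized. The structure of Theorem 2 uses the order of the vertices. For $n\geq2$ I do not claim that $\varphi$ equals the morphism produced by perturbation theory.

## 3. Proof of Theorem 1

### 3.1 Uniqueness

**Lemma 5.** *Let $G:\Omega_\bullet^{\otimes r}\to C_\bullet$ be a natural chain map of any degree. Suppose that $G$ vanishes on $\Delta^0$ and that $\langle G\iota_V(-),[\Delta^n]\rangle=0$ for all $n\ge1$. Then $G=0$.*

*Proof.* Suppose $G$ vanishes in dimensions below $n$. By naturality its values on $\Delta^n$ are multiples of the top cochain, which is closed. Hence $Gd=0$ and $G\iota_V=0$, so $G$ kills the image of the Lie derivative $L_V=d\iota_V+\iota_Vd$.

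In the coordinates $t_0,\dots,t_{n-2},t_n$ we have $V=t_n\,\partial/\partial t_n$. So $L_V$ multiplies a tensor product of monomials by its total degree in $t_n$ and $dt_n$. Therefore $G$ kills the tensors for which this degree is positive. The remaining tensors are pulled back along the last codegeneracy $\Delta^n\to\Delta^{n-1}$, and $G$ kills them by naturality. ∎

If two morphisms as in Theorem 1 agree in arities below $r$, the $A_\infty$ relations show that their difference in arity $r$ is a chain map. It vanishes by Lemma 5. This proves uniqueness.

The lemma applied to $\varphi_1-\int$ identifies the linear part. The argument on $\Delta^n$ uses only dimensions at most $n$, so it also identifies $\varphi$ on $\Delta^1$ with the morphism of [BS].

### 3.2 Construction

Let $\epsilon_i$ be evaluation at $e_i$. Put $c_{i,u}(t)=e_i+u(t-e_i)$ and $E_i(t)=t-e_i$. The Poincaré homotopy

$$h_i=\int_0^1c_{i,u}^*\,\iota_{E_i}\,\frac{du}{u}\tag{7}$$

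satisfies

$$Dh_i+h_iD=1-\epsilon_i,\qquad \epsilon_ih_i=0,\qquad\iota_{E_i}h_i=0,\qquad h_i^2=0.\tag{8}$$

For a monotone map $f$, acting affinely on simplices,

$$f^*h_{f(i)}=h_if^*.\tag{9}$$

Integration over a face is $\epsilon_{i_k}h_{i_{k-1}}\cdots h_{i_0}$, up to sign conventions; see [G1]. We use a nonlinear version of this formula. Each step is a Kuranishi-type fixed-point equation, as in [G1, SS].

Let $\mathfrak g$ be nilpotent and $\omega\in(\Omega_n\otimes\mathfrak g)^1$. Adjoin to $[n]$ a last vertex $*$, which plays the role of a moving point of $\Delta^n$. Define a labelling $X$ of $[n]*$ in $\Omega_n\otimes\mathfrak g$ as follows. Set $X_*=\omega$. For $\sigma=\tau m\subset[n]$ with $m=\max\sigma\notin\tau$, where $\tau$ may be empty, set

$$X_\sigma=\epsilon_mX_{\tau*},\qquad X_{\sigma*}=h_mF_{\sigma*}(X),\qquad\varphi_\sigma(\omega)=X_\sigma\in\mathfrak g.\tag{10}$$

This is a recursion on $|\sigma|$. By (1), the unknown $X_{\sigma*}$ occurs in $F_{\sigma*}(X)$ only inside brackets. By nilpotence, the second equation therefore has a unique solution, found by iteration. The construction is functorial in $\mathfrak g$ and uses no differential on $\mathfrak g$.

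**Flatness.** Let $\omega$ be Maurer–Cartan, so that $X$ is flat at the vertex $*$. We prove the flatness equations for $\sigma$ and $\sigma*$ by induction on $|\sigma|$.

For $\rho\subset\sigma$, the element $\epsilon_mX_{\rho*}$ equals $X_{\rho m}$ if $m\notin\rho$, and it is zero by (8) if $m\in\rho$. This has two consequences. First, applying $\epsilon_m$ to the equation for $\tau*$ gives the equation for $\sigma$. Second, $\epsilon_mX$ is degenerate on $\sigma*$, so $\epsilon_mF_{\sigma*}(X)=0$ by (2). Then (8) gives

$$R:=DX_{\sigma*}-F_{\sigma*}(X)=-h_mDF_{\sigma*}(X).$$

View $X$ as a Lie morphism on the Lie model of $\sigma*$. The derivation $DX-X\delta$ along $X$ kills every generator except $x_{\sigma*}$, which it sends to $R$. Since $\delta F_{\sigma*}=0$, its value on $F_{\sigma*}$ is $DF_{\sigma*}(X)$. By (1), this value is a sum of brackets of length at least two, each having $R$ as an entry.

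So if $R$ takes values in one term of the lower central series of $\mathfrak g$, it takes values in the next. Hence $R=0$, and $\varphi$ is a $C_\infty$ morphism.

**Naturality.** Extend $f:[n']\to[n]$ by $f(*)=*$. Put $X'_\rho=f^*X_{f(\rho)}$ if $f$ is injective on $\rho$, and $X'_\rho=0$ otherwise. It suffices to show that $X'$ solves (10) for $f^*\omega$.

If $f$ is injective on $\sigma$, this follows from (9). Otherwise both sides of the second equation vanish, by (2). For the first equation we need $\epsilon_mX'_{\tau*}=0$. Either $f$ is not injective on $\tau$, and $X'_{\tau*}=0$, or $f(m)=\max f(\tau)$, and we use $\epsilon_{f(m)}h_{f(m)}=0$.

**Radiality.** For $m<n$, the field $V$ vanishes at $e_m$ and is $c_{m,u}$-related to itself. So $\iota_V$ commutes in the graded sense with $h_m$ and $\epsilon_m$.

The Taylor coefficients of $\omega\mapsto X_{[n-1]*}$ are built from these operators, wedge products and permutations. Hence they too commute with $\iota_V$. They take values in the image of $h_{n-1}$. Since $V(e_n)=E_{n-1}(e_n)$,

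$$\epsilon_n\iota_Vh_{n-1}=\epsilon_n\iota_{E_{n-1}}h_{n-1}=0.$$

As $\varphi_{[n]}=\epsilon_nX_{[n-1]*}$, the morphism is radial. ∎

## 4. Proof of Theorem 2

The labelling $y$ moves the last vertex of a simplex from $p$ to $q$. Iterated geodesic interpolation of the kind used in (4) is familiar from lattice gauge theory [PS].

Formula (6) also holds with any $\tau\subset S$, $|\tau|\ge2$, in place of $S$. So (5) can be rewritten as

$$y_{\tau\bullet}=(1-s)x_{\tau p}+s\,x_{\tau q}+ds\,x_{\tau pq}+\Big(\int_0^s-\,s\int_0^1\Big)\Phi_{\tau\bullet}(y).\tag{11}$$

By induction, $\Phi_{0\dots n}$ involves neither the vertex labels nor the top label. By (3), (4), (6) and (11), the edges ending at the last vertex $q$ enter only through the products $g_{iq}g_{pq}^{-1}$. This gives the following invariance.

**(I)** *$\Phi_{0\dots n}$ is unchanged when all the $g_{in}$ are multiplied on the right by the same exponential.*

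The linear part of $\Phi_{012}$ is $x_{02}-x_{12}-x_{01}$. The coefficient of $ds$ in $y_{\tau\bullet}$ has linear part $x_{\tau pq}$. Hence (6) gives (1) by induction.

### 4.1 The differential squares to zero

For $n\le1$ this is [LS]. Since $\delta_{x_0}^2=\delta^2$, it suffices to prove the following statement for $n\ge2$.

**(Z$_n$)** *If $x$ is flat on the proper faces of $[n]$ in a nilpotent dg Lie algebra, then $\delta_{x_0}\Phi_{0\dots n}(x)=0$.*

Call an exponential $g$ an *arrow* $a\to b$ if $\delta g=gb-ag$ in the completed enveloping algebra. By the formula for the derivative of the exponential, flatness on an edge says exactly that $g_{ij}$ is an arrow $x_i\to x_j$. Arrows can be multiplied and inverted. Also, $e^z$ is an arrow $a\to a$ exactly when $\delta_az=0$. These facts prove (Z$_2$).

Let $n\ge3$. We first show that $y$ is flat on the proper faces of $S\bullet$. This is clear for the faces of $S$ and for the vertex $\bullet$. The exponent in (4) is $D_{x_i}(s\,x_{ipq})$, which is $D_{x_i}$-closed. So $e^{y_{i\bullet}}$ is an arrow $x_i\to x_p$, as required.

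Now let $\tau\subset S$ with $|\tau|\ge2$, and assume $y$ is flat on the proper faces of $\tau\bullet$. Put $a=x_{\min\tau}$ and $\Psi=\Phi_{\tau\bullet}(y)$. By (Z$_{|\tau|}$) we have $D_a\Psi=0$.

At $s=0$, the labelling $y$ agrees with $x$ on $Sp$. At $s=1$ it agrees with $x$ on $Sq$, except that the last vertex label changes and each $g_{iq}$ becomes $g_{iq}g_{pq}^{-1}$. By (I) and the flatness of $x$,

$$\Psi|_{s=0}=\delta_ax_{\tau p},\qquad\Psi|_{s=1}=\delta_ax_{\tau q}.$$

The homotopy formula on the interval gives

$$D_a\int_0^s\Psi=\Psi-\delta_ax_{\tau p}.$$

If $\tau\ne S$, then (5) reads $y_{\tau\bullet}=x_{\tau p}+D_a(s\,x_{\tau pq})+\int_0^s\Psi$. So $D_ay_{\tau\bullet}=\Psi$, which continues the induction on $|\tau|$.

If $\tau=S$, evaluation at $s=1$ gives $\delta_a\int_0^1\Psi=\delta_a(x_{Sq}-x_{Sp})$. By (6), this is (Z$_n$).

### 4.2 Degeneracies

Condition (2) is immediate for $n=1,2$. Let $n\ge3$, and let $x$ be degenerate at $(j,j+1)$, with values in any nilpotent graded Lie algebra. We prove $\Phi_{0\dots n}(x)=0$ by induction on $n$.

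**Case $j=n-1$.** Induction on $|\tau|$ in (4) and (11) gives $y_{\tau\bullet}=x_{\tau p}$. So $y$ contains no $ds$, and (6) vanishes.

**Case $j\le n-3$.** The labels of $y$ containing just one of $j,j+1$ are unchanged when these vertices are exchanged. If $\tau$ contains both, then $x_{\tau p}=x_{\tau q}=x_{\tau pq}=0$. Induction on $|\tau|$, with the result in lower dimensions, then gives $\Phi_{\tau\bullet}(y)=0$, and $y_{\tau\bullet}=0$ for $\tau\neq S$. Taking $\tau=S$ shows that (6) vanishes.

**Case $j=n-2$.** Now $j+1=p$, and (4) gives $y_{j\bullet}=0$. We claim that for nonempty $\rho\subset[n-3]$,

$$\Phi_{\rho j\bullet}(y)=s\,\Phi_{\rho pq}(x)+ds\,x_{\rho pq}.\tag{$\dagger$}$$

We have $x_{\rho jp}=x_{\rho jpq}=0$ and $x_{\rho jq}=x_{\rho pq}$. So for $\rho j=S$, the claim and (6) finish the proof. For $\rho j\ne S$, the claim and (11) give $y_{\rho j\bullet}=s\,x_{\rho pq}$.

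We prove $(\dagger)$ by induction on $|\rho|$. For $|\rho|=1$ it follows from (3) and (4).

For $|\rho|\ge2$, compute its left side by (4)–(6), with last vertices $j,\bullet$. This introduces a new variable $s'$, a new vertex $\star$ and a labelling $z$ of the proper faces of $\rho\star$. Let $M$ be pullback of forms along $(s',s)\mapsto s's$. For nonempty $\tau\subsetneq\rho$, the inductive hypothesis gives

$$s'\,\Phi_{\tau j\bullet}(y)+ds'\,y_{\tau j\bullet}=M\big(s\,\Phi_{\tau pq}(x)+ds\,x_{\tau pq}\big).$$

Moreover $y_{\tau j}=x_{\tau p}$ and $\int_0^{s'}M=M\int_0^s$. So (4) and (5) give $z_{\tau\star}=My_{\tau\bullet}$, by induction on $|\tau|$. Therefore

$$\Phi_{\rho j\bullet}(y)=y_{\rho\bullet}-x_{\rho p}-\int_{s'=0}^{1}M\Phi_{\rho\bullet}(y)=y_{\rho\bullet}-x_{\rho p}-\int_0^s\Phi_{\rho\bullet}(y).$$

By (5), this is $(\dagger)$. Part (a) is proved.

### 4.3 The morphism

Put $b_i(u)=u^{-1}c_{i,u}^*\iota_{E_i}\omega$ and $Y(u)=c_{i,u}^*X_{i*}$. The derivation $\iota_{E_i}$ kills $X_i$ and $X_{i*}$. So (7), (10) and the formula for $F_{01}$ give

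$$Y'(u)=\frac{\operatorname{ad}Y(u)}{1-e^{-\operatorname{ad}Y(u)}}\,b_i(u),\qquad Y(0)=0.$$

This is Magnus's equation for $(e^Y)'=e^Yb_i$. Hence

$$X_{i*}=\log T_i,\qquad T_i=1+\sum_{r\ge1}\int_{0\le u_1\le\dots\le u_r\le1}b_i(u_1)\cdots b_i(u_r)\,du_1\cdots du_r.\tag{12}$$

The terms of $\log T_i$ are given by the Eulerian idempotent formula of [BS].

For $|\sigma|\ge2$ we have $h_m[X_{\min\sigma},X_{\sigma*}]=0$, because $X_{\min\sigma}$ is constant and $h_m^2=0$. So the fixed-point equation in (10) becomes the explicit formula

$$X_{\sigma*}=h_{\max\sigma}\,\Phi_{\sigma*}(X),\tag{13}$$

whose right side involves only proper faces of $\sigma*$. Finally,

$$\varphi_{01}(\omega)=\log T_0(e_1),\qquad\varphi_{0\dots n}(\omega)=\int_{e_{n-1}}^{e_n}\Phi_{[n-1]*}(X)\quad(n\ge2).\tag{14}$$

For example,

$$\varphi_{012}(\omega)=\int_{e_1}^{e_2}\log\big(T_0\,T_1^{-1}\,T_0(e_1)^{-1}\big).$$

The $b_i$ do not involve the zero-form part of $\omega$, and the series $\Phi$ do not involve vertex labels. So the zero-form part enters $\varphi$ only through the linear terms $\varphi_i=\epsilon_i\omega$. This proves (b). ∎

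## 5. Proof of Theorem 3

### 5.1 Summable forms

Norms on graded spaces are taken to be additive over degrees. Let $W$ be a finite-dimensional graded normed space, and give $W^{\otimes r}$ the projective norm. Let $\mathcal B\subset\prod_{r\ge0}W^{\otimes r}$ be the Banach algebra of series $(w_r)$ with $\sum\|w_r\|<\infty$.

A degree-preserving map $W\to\mathfrak g$ of norm at most one extends to a Lie morphism $\mathrm{ev}$ on the Lie series in $\mathcal B$, again of norm at most one. Indeed, by the Dynkin–Specht–Wever theorem, on Lie elements of length $r$ it is the restriction of

$$w_1\otimes\dots\otimes w_r\mapsto\tfrac1r[w_1,[w_2,\dots,w_r]\dots].$$

So a Lie series lying in $\mathcal B$ converges absolutely in $\mathfrak g$.

Let $P$ be a product of a cube and a simplex. Call a form on $P$ with values in $\prod W^{\otimes r}$ *summable* if its coefficients are continuous maps $P\to\mathcal B$. Products, exponentials, evaluations, $h_i$ and $\int_0^s$ preserve summability.

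Write $\bar z$ for the zero-form part of $z$. The map $z\mapsto\bar z$ is multiplicative. We need one further fact.

**(L)** *If $z$ is summable, has no term of length zero, and $\theta=\sup_P\|\bar z\|<1$, then $\log(1+z)$ is summable.*

To see this, expand $z^k=(\bar z+(z-\bar z))^k$. A nonzero term contains at most $N=\dim P$ factors $z-\bar z$. Hence $\|z^k\|=O(k^N\theta^{k-N})$, uniformly on $P$.

### 5.2 An invariant domain

Call a labelling of the proper faces of $[n]$ by summable forms *admissible* if, at every point of $P$,

$$\|\bar g_{ij}^{\pm1}-1\|\le\tfrac1{39},\qquad\|\bar g_{in}\bar g_{jn}^{-1}-1\|\le\tfrac18\qquad(i<j<n).$$

We have $(40/39)^2-1<0.052<1/8$. So a summable labelling that satisfies the first bound on *all* edges is admissible. For the same reason, admissibility passes to faces.

**Lemma 6.** *If $x$ is admissible and $n\ge2$, then $\Phi_{0\dots n}(x)$ is summable.*

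*Proof.* We use induction on $n$, for all $P$ at once. With $p=n-1$, $q=n$ and $i<p$,

$$\|\bar g_{iq}\bar g_{pq}^{-1}\bar g_{ip}^{-1}-1\|\le\tfrac98\cdot\tfrac{40}{39}-1=\tfrac2{13}.$$

By (L), $\Phi_{ipq}(x)$ is summable, which settles $n=2$. Its zero-form part $U_i$ satisfies $\|U_i\|\le\log\frac{13}{11}<0.17$.

Let $n\ge3$. The labels $y_{i\bullet}$ are summable on $[0,1]\times P$ by (L), since $\frac{13}{11}\cdot\frac{40}{39}-1<1$. We show that $y$ satisfies the admissibility bounds with the same constants.

The first bound is inherited from $x$. For the second, fix $i<j$ in $S$ and a point of $P$, and put

$$f(s)=e^{\bar y_{i\bullet}}e^{-\bar y_{j\bullet}}=e^{sU_i}\,\bar g_{ip}\bar g_{jp}^{-1}\,e^{-sU_j}.$$

Then $\|f(0)-1\|\le0.052$. Also $f(1)=\bar g_{iq}\bar g_{jq}^{-1}$, so $\|f(1)-1\|\le1/8$.

Let $H=\sup_{[0,1]}\|f\|$. From $f''=U_i^2f-2U_ifU_j+fU_j^2$ we get $\|f''\|\le0.116\,H$. The error bound for linear interpolation gives

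$$\|f(s)-1\|\le0.052\,(1-s)+\tfrac s8+0.058\,H\,s(1-s).$$

This first yields $H\le\frac98+0.0145\,H$, so $H<1.15$. Since $0.052+0.058\cdot1.15<1/8$, it then yields $\|f(s)-1\|\le1/8$.

Now induction on $|\tau|$ in (5), using the lemma in lower dimensions, shows that every label of $y$ is summable. So $y$ is admissible, and (6) is summable. ∎

### 5.3 Conclusion

**(a)** Let $W$ have the generators $x_\sigma$ as a basis. Give it the weighted $\ell^1$ norm, with weight $1/40$ on the edges and arbitrary positive weights on the other generators.

Since $e^{1/40}-1\le1/39$, the universal labelling is admissible. By Lemma 6, $F_\sigma\in\mathcal B$ when $\dim\sigma\ge2$. In dimensions at most one this is clear from the formulas. Applying $\mathrm{ev}$ proves (a). It also follows that $F_\sigma$ converges absolutely in any Banach algebra under the same bound on the edges.

**(b)** Let $W\subset\mathfrak g$ be a finite-dimensional graded subspace containing the values of $\omega$. Compute $X$ in the complete free Lie algebra on $W$.

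The iterated-integral series for $T_i$, and the reversed series for $T_i^{-1}$, are summable by the usual factorial estimate. They satisfy

$$\|\bar T_i^{\pm1}-1\|\le e^{\ell(\omega)}-1\le\tfrac1{39}.$$

The exponentials of the edge labels of $X$ are the $T_i$ and the $T_i(e_j)$. So all edge labels are summable by (L), and all satisfy the first admissibility bound. By Lemma 6, (10) and (13), induction on $|\sigma|$ shows that every $X_\sigma$ and $X_{\sigma*}$ is summable. Applying $\mathrm{ev}$ proves (b).

**(c)** Let $\eta$ be a parameter of degree $-1$ with $\eta^2=0$. For $\beta$ of degree two, define $\varphi'_\sigma$ by

$$\varphi_\sigma(\omega+\eta\beta)=\varphi_\sigma(\omega)+\eta\,\varphi'_\sigma(\omega;\beta).$$

The $C_\infty$ morphism equations for $\varphi$ give the following identity in the complete free Lie algebra on $W$:

$$F_\sigma(\varphi(\omega))=-\varphi'_\sigma(\omega;d\omega)-\tfrac12\varphi'_\sigma(\omega;[\omega,\omega]).\tag{15}$$

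The proof of (b) applies to $\omega+\eta\beta$ if we treat $\eta$ as one more anticommuting differential, which the bar sets to zero. So each of the two terms on the right of (15) lies in $\mathcal B$.

The edge labels of $\varphi(\omega)$ have $\mathcal B$-norm at most $-\log(2-e^{1/50})<1/40$. By the proof of (a), the left side of (15) converges absolutely in $\mathcal B$ as a series in the labels. We may therefore apply $\mathrm{ev}$ term by term on both sides.

In $\mathfrak g$ we have $-d\omega-\frac12[\omega,\omega]=\delta\omega$. Since $\delta$ is a continuous derivation, $\varphi'_\sigma(\omega;\delta\omega)=\delta\varphi_\sigma(\omega)$. Thus (15) becomes the flatness equation. ∎

## 6. Proof of Proposition 4

On the top cell of $\Delta^2$, the map $\lambda_2$ integrates Chen's iterated integral over a family of paths $\Theta(u,\cdot)$ with fixed endpoints. Here $\Theta:[0,1]^2\to\Delta^2$ is piecewise smooth of degree $\pm1$ [Gu, AS].

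For a two-form $\beta$, put $G_\beta(u)=\int_{[0,u]\times[0,1]}\Theta^*\beta$. By Chen's shuffle formula, the value of $\lambda_2$ on the shuffle product of a one-form $\alpha$ and $\beta$ is

$$\pm\int_0^1\Big(\int_{\Theta(u,\cdot)}\alpha\Big)\,dG_\beta(u).\tag{16}$$

Suppose that $\chi=(\lambda\mu)^{-1}\lambda$ is a $C_\infty$ morphism, and put $\psi=\lambda\mu$. Then $\lambda_2=\psi_1\chi_2+\psi_2(\chi_1\otimes\chi_1)$, where $\chi_1$ is integration and $\chi_2$ kills shuffles. So (16) vanishes whenever $\int\beta=0$.

Define
$$B(\beta',\beta)=\int_0^1G_{\beta'}\,dG_\beta.$$
Every two-form $\beta'$ equals $d\alpha$ for some $\alpha$. By Stokes' theorem, $G_{\beta'}(u)$ then differs from $\int_{\Theta(u,\cdot)}\alpha$ by a constant. So $B(\beta',\beta)=0$ whenever $\int\beta=0$.

Integration by parts gives $B(\beta',\beta)+B(\beta,\beta')=\int\beta'\int\beta$. These two facts force

$$B(\beta',\beta)=\tfrac12\int\beta'\int\beta.$$

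On the other hand, $B(\beta',\beta)$ is the integral of $(\Theta\times\Theta)^*(\beta'\times\beta)$ over the region $u'<u$ of $[0,1]^4$. By the area formula it equals $\int_{\Delta^2\times\Delta^2}K\,\beta'\times\beta$, where the integrable function $K$ is a signed count of preimages.

Since polynomials are dense in the continuous functions, $K=1/2$ almost everywhere. But $K$ is integer-valued, which is a contradiction. ∎
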